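\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\p{\partial}
\def\expec{\mathbb E}
\def\Src{\mathcal X}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\|#1 \right\|}

\begin{document}
\title[Uniqueness in passive imaging]{A short proof of uniqueness in passive imaging with a white noise source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In passive imaging a medium is probed by waves whose source is random and unobserved. Helin, Lassas, Oksanen and Saksala considered the equation $\p_t^2u-\Delta_gu=\chi W$ on $\R^{1+n}$, $n\ge3$, where $W$ is white noise and the metric $g$ is non-trapping and Euclidean near infinity. They proved that the empirical correlations of $u$ on an open set almost surely determine $(\R^n,g)$ up to an isometry. We give a short proof of this theorem. Causality recovers the wave operator on the observation set from the limit of the correlations, and applying this operator to the limit gives the wave propagator there. Two media with the same data are then related by a unitary operator. The isometry is read off from the action of this operator on differences of two balls, with no need to reconstruct cut loci, distance representations or coordinates.
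\end{abstract}
\maketitle

\section{Introduction}

The aim of passive imaging is to find a medium from recordings of the ambient noise that passes through it. The observer knows the statistics of the source only in part, and its realization not at all. Helin, Lassas, Oksanen and Saksala \cite{HLOS} showed that such recordings can determine the medium exactly, outside any asymptotic regime. The purpose of this paper is to give a simpler proof of their theorem.

Fix $n\ge3$ and a non-empty open set $\Src\subset\R^n$. The wave $u$ solves
\begin{equation}\label{eq:problem}
\p_t^2u-\Delta_gu=\chi W\quad\text{in }\R^{1+n},\qquad u=0\quad\text{for }t<0,
\end{equation}
where $W$ is Gaussian white noise on $\R^{1+n}$ and $\Delta_g$ is the Laplace--Beltrami operator. We call the pair $(g,\chi)$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item The Riemannian metric $g$ on $\R^n$ is smooth, Euclidean outside a compact set, and non-trapping. The last property means that the unit speed geodesics issued from any compact set leave it for good within a uniformly bounded time.
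\item We have $\chi(t,x)=\zeta(t)\kappa(x)$, where $\kappa\in C_0^\infty(\R^n)$ has no zeros in $\Src$, and $\zeta\in C^\infty(\R)$ equals $0$ for $t\le0$ and $1$ for $t\ge1$.
\end{itemize}
Both $g$ and $\chi$ are unknown, even on $\Src$. The data are the empirical correlations
\begin{equation}\label{eq:data}
C_T(t_1,x_1,t_2,x_2)=\frac1T\int_0^Tu(t_1+s,x_1)\,u(t_2+s,x_2)\,ds,\qquad T>0,
\end{equation}
regarded as distributions on $((0,\infty)\times\Src)^2$. The main theorem of \cite{HLOS} is the following.

\begin{theorem}\label{th:main}
With probability one, the correlations \eqref{eq:data} determine $(\R^n,g)$ up to an isometry, and their behaviour as $T\to\infty$ suffices for this.

To be precise, to every admissible pair $(g,\chi)$ one can assign an event $\Omega(g,\chi)$ of probability one so that the following holds. Let $(g_j,\chi_j)$, $j=1,2$, be admissible, with correlations $C_T^j$, and let $\omega_j\in\Omega(g_j,\chi_j)$. Assume that $C_T^1(\omega_1)=C_T^2(\omega_2)$ for all $T>0$, or only that
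\begin{equation}\label{eq:same}
\lim_{T\to\infty}\pair{C_T^1(\omega_1)-C_T^2(\omega_2),f\otimes h}=0,\qquad f,h\in C_0^\infty((0,\infty)\times\Src).
\end{equation}
Then $(\R^n,g_1)$ and $(\R^n,g_2)$ are isometric.
\end{theorem}

Since \eqref{eq:data} is computed from $u|_{(0,\infty)\times\Src}$, we obtain at once:

\begin{corollary}
Almost surely, one realization of $u|_{(0,\infty)\times\Src}$ determines $(\R^n,g)$ up to an isometry.
\end{corollary}

As in \cite{HLOS}, Theorem \ref{th:main} is derived from a deterministic result, which we also prove. On a complete Riemannian manifold $(N,g)$ we write
\[
S(t)=\frac{\sin(t\sqrt{-\Delta_g})}{\sqrt{-\Delta_g}},\qquad c(t)=\p_tS(t)=\cos(t\sqrt{-\Delta_g}).
\]
Thus $w(t)=S(t)\phi$ is the solution of $\p_t^2w=\Delta_gw$ with $w(0)=0$ and $\p_tw(0)=\phi$.

\begin{theorem}\label{th:geom}
Let $(N_j,g_j)$, $j=1,2$, be complete connected Riemannian manifolds without boundary, of dimension at least two. Let $\Src$ be a non-empty open subset of both, the two copies being identified by a diffeomorphism. Assume that
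\begin{equation}\label{eq:sameS}
S_1(t)\phi=S_2(t)\phi\quad\text{on }\Src,\qquad t>0,\ \phi\in C_0^\infty(\Src).
\end{equation}
Then the identity map of $\Src$ extends to a Riemannian isometry of $(N_1,g_1)$ onto $(N_2,g_2)$.
\end{theorem}

By Duhamel's formula, \eqref{eq:sameS} says that the two local source-to-solution operators on $\Src$ coincide. Hence Theorem \ref{th:geom} contains \cite[Theorem 2]{HLOS}.

\subsection{Outline of the paper}
Section \ref{sec:direct} expresses $u$ in terms of the noise. Section \ref{sec:stability} shows that $C_T$ has a deterministic limit, and Section \ref{sec:reduction} passes from this limit to \eqref{eq:sameS}. Theorem \ref{th:geom} is proved in Section \ref{sec:deterministic}. The appendix states the classical results used in that section.

Besides textbook material, we rely on Vainberg's local energy decay and Tataru's unique continuation theorem, both of which are used in \cite{HLOS}, and on the Myers--Steenrod theorem. No result proved in \cite{HLOS} is assumed.

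\subsection{Earlier work}
For the relation between noise correlations and Green's functions we refer to \cite{CdV,GP}. Uniqueness with a known white noise boundary source is studied in \cite{HLO,BHKOR}, and a time-harmonic passive problem in \cite{MH}.

We keep the three stages of \cite{HLOS}. The first, statistical stability, follows the same lines as there, and Lemma \ref{lem:decay} is a version of \cite[Lemma 3]{HLOS} with a shorter proof. A classical subsequence argument replaces the ergodic theorem.

The second stage is different. In \cite[Section 4]{HLOS} one characterizes the non-radiating sources by unique continuation, finds the distance function on $\Src$ by controllability, computes $g|_\Src$ from it, and solves a boundary value problem. We retain from there the idea of testing the data against sources of the form $(\p_t^2-\Delta_g)h$. We then obtain the wave operator on $\Src$ from causality alone, much as the Yule--Walker equations give the coefficients of an autoregressive process.

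The third stage belongs to the Boundary Control method of Belishev \cite{B87} and Belishev and Kurylev \cite{BK}; see also \cite{KKL}. The proof in \cite[Section 5]{HLOS} was streamlined, and extended to lower order terms, by Saksala and Shedlock \cite{SS}. Both proofs first recover the family of functions $d_g(p,\cdot)|_\Src$, $p\in N$, and then derive the topology, the smooth structure and the metric tensor from it. We avoid these steps by combining the following known ideas.
\begin{itemize}
\item Belishev's wave spectrum \cite{B13} starts from a unitary copy of the Laplacian. It represents points as atoms of a lattice of subspaces and distances as interaction times, and recovers in this way a generic class of compact manifolds with boundary. This is the closest precedent for Section \ref{sec:deterministic}.
\item Sets that shrink to the end point of a minimizing geodesic are the caps of \cite{B07,BD}. The configuration of two balls that we use occurs in \cite[Section 5.1]{HLOS}, where it serves to find the cut distance.
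\item The Myers--Steenrod theorem is applied to travel time problems in \cite{ILS}.
\end{itemize}
The saving comes from comparing two manifolds through one unitary operator, instead of building a copy of one of them. Accordingly, we prove uniqueness and do not describe a reconstruction procedure.

\section{The direct problem with a white noise source}\label{sec:direct}

All functions are real valued. In Sections \ref{sec:direct}--\ref{sec:reduction}, the pairing $\pair{\cdot,\cdot}$ and the $L^2$ norm $\norm{\cdot}$ refer to the Lebesgue measure. White noise is a random tempered distribution $W$ such that $\pair{W,\psi}$ is a centered Gaussian variable of variance $\norm{\psi}^2$ for every Schwartz function $\psi$.

Let $(g,\chi)$ be admissible. Then $g$ is complete, $\rho=(\det g)^{1/2}$ is bounded from above and below, and $\Src\subset\supp\kappa$ is bounded. The transpose of $\p_t^2-\Delta_g$ is
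\[
P=\p_t^2-L,\qquad L=\rho\,\Delta_g\,\rho^{-1}.
\]
Put $G(t)=\rho\,S(t)\rho^{-1}$ for $t>0$ and $G(t)=0$ for $t\le0$. For $f\in C_0^\infty(\R^{1+n})$, the unique solution of $Pv=f$ that vanishes for large $t$ is
\begin{equation}\label{eq:v}
v^f(t)=\int_\R G(\tau-t)f(\tau)\,d\tau.
\end{equation}
It is smooth, and it vanishes at all times later than the support of $f$. By uniqueness,
\begin{equation}\label{eq:inverse}
v^{Ph}=h,\qquad h\in C_0^\infty(\R^{1+n}).
\end{equation}

By finite speed of propagation, $\supp v^f\cap\{t\ge-1\}$ is compact. Since $u=0$ for $t<0$, we may test \eqref{eq:problem} against $v^f$, which gives
\begin{equation}\label{eq:duality}
\pair{u,f}=\pair{u,Pv^f}=\pair{W,\chi v^f}.
\end{equation}
With the notation $f_s(t,x)=f(t-s,x)$, formula \eqref{eq:data} means that
\[
\pair{C_T,f\otimes h}=\frac1T\int_0^T\pair{u,f_s}\pair{u,h_s}\,ds.
\]
The integrand is continuous in $s$ and, by \eqref{eq:duality}, measurable in the random parameter $\omega$. Hence it is jointly measurable, and the integral is a random variable.

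\begin{remark}
One may prefer to define both the pairing and the noise by the Riemannian volume. The arguments below then apply with $L$, $G(t)$ and $\kappa$ replaced by $\Delta_g$, $1_{\{t>0\}}S(t)$ and $\rho^{1/2}\kappa$.
\end{remark}

\section{Statistical stability of the correlations}\label{sec:stability}

The goal of this section is the following result.

\begin{theorem}\label{th:stability}
Let $(g,\chi)$ be admissible. For $f,h\in C_0^\infty(\R\times\Src)$, the integral
\[
B(f,h)=\int_{\R^{1+n}}\kappa^2\,v^fv^h\,dt\,dx
\]
converges and satisfies $|B(f,h)|\le C\norm f\norm h$. For each such $f$ and $h$,
\[
\lim_{T\to\infty}\pair{C_T,f\otimes h}=B(f,h)\quad\text{almost surely.}
\]
\end{theorem}

We use local energy decay \cite{V75,V89}, see also \cite{Vodev}. The known rate is exponential for odd $n$ and $t^{-n}$ for even $n$, but the following weaker form is enough.

\begin{theorem}[Vainberg]\label{th:vainberg}
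Let $g$ be a smooth non-trapping metric on $\R^n$, $n\ge3$, that is Euclidean outside a compact set. For every ball $K\subset\R^n$ there is $C_K$ such that
\[
\norm{\nabla_{t,x}S(t)\psi}_{L^2(K)}\le C_K(1+t)^{-3}\norm\psi,\qquad t\ge0,\ \psi\in C_0^\infty(K).
\]
\end{theorem}

\begin{lemma}\label{lem:decay}
For $t\in\R$ and $\phi\in C_0^\infty(\Src)$ we have $\norm{\kappa G(t)\phi}\le C(1+|t|)^{-2}\norm\phi$.
\end{lemma}

\begin{proof}
Let $w(t)=S(t)(\phi/\rho)$, and let $K$ be any ball containing $\supp\kappa$. Integrating the bound for $\p_tw$, we see that $w(t)$ has a limit $w_\infty$ in $L^2_{loc}(\R^n)$ as $t\to\infty$, and that
\[
\norm{w(t)-w_\infty}_{L^2(K)}\le C_K'(1+t)^{-2}\norm\phi,\qquad t\ge0.
\]
The bound for $\nabla_xw$ shows that $w_\infty$ is constant. By conservation of energy and the Sobolev inequality, $w(t)$ is bounded in $L^{2n/(n-2)}(\R^n)$. By Fatou's lemma, $w_\infty$ belongs to this space, and so $w_\infty=0$.
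\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stability}]
Let $a(t)=\norm{\kappa v^f(t)}_{L^2(\R^n)}$. By \eqref{eq:v} and Lemma \ref{lem:decay},
\[
a(t)\le C\int_\R(1+|\tau-t|)^{-2}\norm{f(\tau)}_{L^2(\R^n)}\,d\tau.
\]
Young's inequality gives $a\in L^1(\R)$ and $\norm a\le C\norm f$. This proves the claims about $B$.

For the limit we may assume that $h=f$, by polarization. By \eqref{eq:duality}, the process $Y_s=\pair{u,f_s}$ is centered and Gaussian, with covariance
\[
r(s,s')=\int_{\R^{1+n}}\zeta(t)^2\kappa(x)^2\,v^f(t-s,x)\,v^f(t-s',x)\,dt\,dx.
\]
Dominated convergence gives $r(s,s)=\int\zeta(t+s)^2a(t)^2\,dt\to B(f,f)$ as $s\to\infty$. Moreover,
\[
|r(s,s')|\le k(s-s'),\qquad k(\sigma)=\sup\zeta^2\int_\R a(t)\,a(t+\sigma)\,dt,
\]
and $k\in L^2(\R)$ because $a\in L^1\cap L^2$.

Let $I_T=\int_0^TY_s^2\,ds$. Then $\expec I_T/T\to B(f,f)$, and the Gaussian identity $\Cov(Y_s^2,Y_{s'}^2)=2r(s,s')^2$ yields $\Var I_T\le2T\norm k^2$. The variances of $I_{m^2}/m^2$, $m=1,2,\dots$, are therefore summable, so $I_{m^2}/m^2\to B(f,f)$ almost surely. Since $I_T$ increases with $T$ and $(m+1)^2/m^2\to1$, it follows that $I_T/T\to B(f,f)$ almost surely.
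\end{proof}

\section{Reduction to the deterministic problem}\label{sec:reduction}

We now show that $B$ determines the wave propagator on $\Src$. An index $j$ marks the objects associated with $(g_j,\chi_j)$.

\begin{theorem}\label{th:reduction}
Let $(g_j,\chi_j)$, $j=1,2$, be admissible, and assume that $B_1(f,h)=B_2(f,h)$ for all $f,h\in C_0^\infty((0,\infty)\times\Src)$. Then \eqref{eq:sameS} holds.
\end{theorem}

\begin{proof}
By \eqref{eq:inverse}, for all $f,h\in C_0^\infty((0,\infty)\times\Src)$,
\begin{equation}\label{eq:key}
B_j(f,P_jh)=\int_{\R^{1+n}}\kappa_j^2\,v_j^f\,h\,dt\,dx.
\end{equation}

\emph{Step 1: the operators agree on $\Src$.} Let $\phi\in C_0^\infty(\Src)$ and put $\eta=(L_1-L_2)\phi\in C_0^\infty(\Src)$. For $0<\epsilon<1$, choose non-negative functions $\theta_\epsilon^-\in C_0^\infty(1-\epsilon,1)$ and $\theta_\epsilon^+\in C_0^\infty(1,1+\epsilon)$ with integral one. Take $f=\theta_\epsilon^-\otimes\eta$ and $h=\theta_\epsilon^+\otimes\phi$. Then $v_j^f=0$ on the support of $h$, so \eqref{eq:key} vanishes for both $j$. Since $(P_2-P_1)h=\theta_\epsilon^+\otimes\eta$, we get
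\begin{equation}\label{eq:orth}
B_1(\theta_\epsilon^-\otimes\eta,\,\theta_\epsilon^+\otimes\eta)=B_2(f,P_2h)-B_1(f,P_1h)=0.
\end{equation}
By Lemma \ref{lem:decay}, the function $F(t)=\kappa_1G_1(1-t)\eta$ belongs to $L^2(\R^{1+n})$. By \eqref{eq:v}, both functions $\kappa_1v_1^{\theta_\epsilon^\pm\otimes\eta}$ are mollifications of $F$ in time, so they converge to $F$ in $L^2$ as $\epsilon\to0$. Hence \eqref{eq:orth} gives $\norm F^2=0$, that is, $\kappa_1G_1(t)\eta=0$ for $t>0$. Differentiating at $t=0+$ gives $\kappa_1\eta=0$, and so $\eta=0$.

Thus $L_1=L_2$ on $\Src$. Comparing the principal symbols, we see that $g_1=g_2$ and $\rho_1=\rho_2$ there.

\emph{Step 2: the propagators agree on $\Src$.} Now $P_1h=P_2h$ in \eqref{eq:key}, and therefore
\[
\kappa_1^2v_1^f=\kappa_2^2v_2^f\quad\text{on }(0,\infty)\times\Src,\qquad f\in C_0^\infty((0,\infty)\times\Src).
\]
The choice $f=P_1h=P_2h$ gives $\kappa_1^2h=\kappa_2^2h$. So $\kappa_1^2=\kappa_2^2>0$ on $\Src$, and $v_1^f=v_2^f$ on $(0,\infty)\times\Src$. Evaluate this at $t=1$ for $f=\theta\otimes\rho_1\phi$, where $\theta\in C_0^\infty(1,\infty)$ and $\phi\in C_0^\infty(\Src)$. By \eqref{eq:v},
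\[
\int_1^\infty\theta(\tau)\bigl(S_1(\tau-1)\phi-S_2(\tau-1)\phi\bigr)\,d\tau=0\quad\text{on }\Src.
\]
As $\theta$ is arbitrary, \eqref{eq:sameS} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix once and for all a countable set $\mathbb D\subset C_0^\infty((0,\infty)\times\Src)$ that is dense in the $L^2$ norm. Let $\Omega(g,\chi)$ be the event that $\pair{C_T,f\otimes h}\to B(f,h)$ for all $f,h\in\mathbb D$. It has probability one by Theorem \ref{th:stability}. If \eqref{eq:same} holds, then $B_1=B_2$ on $\mathbb D\times\mathbb D$. Both forms are bounded in the $L^2$ norm, so Theorem \ref{th:reduction} applies and gives \eqref{eq:sameS}. Theorem \ref{th:geom}, proved below, provides the isometry.
\end{proof}

\section{Solution of the deterministic problem}\label{sec:deterministic}

This section contains the proof of Theorem \ref{th:geom}, whose hypotheses we assume throughout. We write $d_j$ for the distance of $N_j$. The spaces $L^2(N_j)$ are taken with the Riemannian volume, and $L^2(A)$ is the subspace of functions that vanish almost everywhere outside the Borel set $A$. For an open set $O\subset N_j$ and $r>0$, let
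\[
O^r=\{q\in N_j:d_j(q,O)<r\}.
\]
Unique continuation enters only through the standard controllability property
\begin{equation}\label{eq:control}
L^2(O^r)=\overline{\operatorname{span}}\,\{c_j(t)\phi:|t|<r,\ \phi\in C_0^\infty(O)\},
\end{equation}
which is proved in the appendix. As $\norm{c_j(t)}\le1$, we may replace $C_0^\infty(O)$ by $L^2(O)$ in \eqref{eq:control}.

\subsection{A unitary operator and the sets that it matches}

\begin{lemma}\label{lem:unitary}
We have $g_1=g_2$ on $\Src$, and there is a unitary operator $U:L^2(N_1)\to L^2(N_2)$ such that $U\phi=\phi$ for $\phi\in C_0^\infty(\Src)$ and $Uc_1(t)=c_2(t)U$ for $t\in\R$.
\end{lemma}

\begin{proof}
Let $\phi,\psi\in C_0^\infty(\Src)$. Differentiating \eqref{eq:sameS} and using that $c_j$ is even, we get $c_1(t)\phi=c_2(t)\phi$ on $\Src$ for all $t\in\R$. Two more derivatives at $t=0$ give $\Delta_{g_1}\phi=\Delta_{g_2}\phi$, whence $g_1=g_2$ on $\Src$. The identity
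\begin{equation}\label{eq:cos}
2c_j(s)c_j(t)=c_j(t+s)+c_j(t-s)
\end{equation}
now shows that
\[
\bigl(c_j(t)\phi,c_j(s)\psi\bigr)_{L^2(N_j)}=\frac12\int_\Src\bigl(c_j(t+s)\phi+c_j(t-s)\phi\bigr)\psi\,dV_{g_j}
\]
does not depend on $j$. The functions $c_j(t)\phi$ span a dense subspace of $L^2(N_j)$, by \eqref{eq:control} with $O=\Src$ and $r\to\infty$. Hence $c_1(t)\phi\mapsto c_2(t)\phi$ extends to a well-defined unitary operator $U$. Taking $t=0$ gives $U\phi=\phi$. By \eqref{eq:cos}, the operators $Uc_1(s)$ and $c_2(s)U$ agree on the functions $c_1(t)\phi$, and therefore everywhere.
\end{proof}

\begin{definition}
Borel sets $A_1\subset N_1$ and $A_2\subset N_2$ are \emph{matched} if $UL^2(A_1)=L^2(A_2)$.
\end{definition}

Since $U$ respects orthogonal complements and intersections of subspaces, being matched is preserved by complements and countable intersections. Of two matched open sets, one is empty only if the other is, because non-empty open sets have positive volume.

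\begin{lemma}\label{lem:matched}
Let $(O_1,O_2)$ and $(V_1,V_2)$ be matched pairs of non-empty open sets.
\begin{enumerate}[(i)]
\item The sets $O_1^r$ and $O_2^r$ are matched for every $r>0$.
\item We have $d_1(O_1,V_1)=d_2(O_2,V_2)$.
\item For $x\in\Src$ and $r\in\R$, the two sets $\{d_j(x,\cdot)<r\}$ are matched, and so are the two sets $\{d_j(x,\cdot)>r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from \eqref{eq:control} and $Uc_1(t)=c_2(t)U$.

For (ii), note that $d_j(O_j,V_j)<r$ if and only if $O_j^r\cap V_j\ne\emptyset$. By (i) these two open sets are matched, so the condition does not depend on $j$.

For (iii), the sets $\{d_j(x,\cdot)<r\}$ are empty if $r\le0$, so let $r>0$. Since $g_1=g_2$ on $\Src$, for small $\epsilon\in(0,r)$ the open ball $O$ of radius $\epsilon$ about $x$ lies in $\Src$ and is the same in both manifolds. It is matched with itself, as $U$ fixes $C_0^\infty(O)$. Now apply (i) to $\{d_j(x,\cdot)<r\}=O^{r-\epsilon}$. Finally, for any $r\in\R$, the set $\{d_j(x,\cdot)>r\}$ is the complement of $\bigcap_{k\ge1}\{d_j(x,\cdot)<r+1/k\}$.
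\end{proof}

\subsection{From matched sets to the isometry}

\begin{definition}
Points $p_1\in N_1$ and $p_2\in N_2$ \emph{correspond} if there are matched pairs of non-empty open sets $(V_{1,k},V_{2,k})$, $k=1,2,\dots$, such that
\[
\lim_{k\to\infty}\ \sup_{q\in V_{j,k}}d_j(p_j,q)=0,\qquad j=1,2.
\]
\end{definition}

\begin{lemma}\label{lem:points}
Every point of either manifold corresponds to some point of the other.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $p_1\in N_1$. Pick $y\in\Src$ with $\ell=d_1(y,p_1)>0$, and let $\gamma_1$ be a unit speed geodesic with $\gamma_1(0)=y$ and $\gamma_1(\ell)=p_1$. Let $\gamma_2$ be the geodesic of $N_2$ with the same initial point and velocity, and put $p_2=\gamma_2(\ell)$. For small $s\in(0,\ell)$, the two geodesics lie in $\Src$ and coincide on $[0,s]$. Let $x=\gamma_1(s)=\gamma_2(s)$ and
\[
V_{j,k}=\{q\in N_j:\ d_j(x,q)<\ell-s+1/k,\quad d_j(y,q)>\ell-1/k\}.
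\]
By Lemma \ref{lem:matched}(iii), the open sets $V_{1,k}$ and $V_{2,k}$ are matched. The first contains $p_1$, so both are non-empty.

Fix $j$ and take any points $q_k\in V_{j,k}$. It remains to show that $q_k\to p_j$. The sequence is bounded and $N_j$ is complete, so by the Hopf--Rinow theorem it suffices to show that every limit point $q$ equals $p_j$. We have $d_j(x,q)\le\ell-s$ and $d_j(y,q)\ge\ell$. Follow $\gamma_j|_{[0,s]}$ from $y$ to $x$, and then a minimizing geodesic from $x$ to $q$. This curve has length at most $\ell\le d_j(y,q)$. It is therefore a minimizing curve of length $\ell$, and in particular an unbroken geodesic. Since it starts along $\gamma_j$, we conclude that $q=\gamma_j(\ell)=p_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geom}]
Suppose that $p_1$ corresponds to $p_2$ and $q_1$ to $q_2$. Applying Lemma \ref{lem:matched}(ii) to the sets that shrink to these points, we obtain in the limit
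\[
d_1(p_1,q_1)=d_2(p_2,q_2).
\]
In particular, $p_1=q_1$ if and only if $p_2=q_2$. By Lemma \ref{lem:points}, the correspondence is thus a distance preserving bijection $N_1\to N_2$. It is a Riemannian isometry by Theorem \ref{th:MS}. It fixes every $x\in\Src$, because the balls about $x$ are matched by Lemma \ref{lem:matched}(iii).
\end{proof}

\section{Appendix}

Here we state the classical results used in Section \ref{sec:deterministic} and give the usual derivation of \eqref{eq:control}. Let $(N,g)$ be a complete connected Riemannian manifold without boundary. The operator $\Delta_g$ is essentially self-adjoint on $C_0^\infty(N)$, and waves propagate with at most unit speed \cite{Chernoff}. That is, for $\phi\in C_0^\infty(N)$, the functions $S(t)\phi$ and $c(t)\phi$ are smooth in $(t,x)$ and supported within distance $|t|$ of $\supp\phi$.

\begin{theorem}[Tataru \cite{Tataru}; see also \cite{KKL,LL}]\label{th:tataru}
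Let $O\subset N$ be open and $r>0$. If a smooth solution of $\p_t^2w=\Delta_gw$ on $\R\times N$ vanishes on $(-r,r)\times O$, then it vanishes at all $(t,q)$ with $d_g(q,O)<r-|t|$.
\end{theorem}

\begin{proof}[Proof of \eqref{eq:control}]
By finite speed of propagation, the right-hand side is contained in $L^2(O^r)$. Suppose that $w_0\in L^2(N)$ is orthogonal to the right-hand side. We must show that $w_0=0$ on $O^r$.

Since $c(t)$ is self-adjoint, $w(t)=c(t)w_0$ vanishes on $O$ for $|t|<r$. Let $\theta\in C_0^\infty(-1,1)$ be even with integral one, and let $w_\epsilon$ be the convolution of $w$ in time with $\epsilon^{-1}\theta(t/\epsilon)$, where $0<\epsilon<r$. Then
\[
w_\epsilon(t)=c(t)\,\widehat\theta\bigl(\epsilon\sqrt{-\Delta_g}\bigr)w_0.
\]
As $\widehat\theta$ decays rapidly, $w_\epsilon$ is a smooth solution of the wave equation, by elliptic regularity. It vanishes on $O$ for $|t|<r-\epsilon$, so Theorem \ref{th:tataru} gives $w_\epsilon(0)=0$ on $O^{r-\epsilon}$. Finally, $w_\epsilon(0)\to w_0$ in $L^2(N)$ as $\epsilon\to0$.
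\end{proof}

\begin{theorem}[Myers and Steenrod \cite{MS}]\label{th:MS}
A distance preserving bijection between connected smooth Riemannian manifolds is a diffeomorphism that preserves the metric tensor.
\end{theorem}

\end{document}
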